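\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\DeclareMathOperator{\Span}{span}

\newcommand{\Cpf}{$\mathcal{C}^\infty$-pure-and-full}
\newcommand{\Cf}{$\mathcal{C}^\infty$-full}
\newcommand{\Cp}{$\mathcal{C}^\infty$-pure}

\title[On the instability of cohomological decomposition]{On the instability of cohomological decomposition under deformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D. Angella and A. Tomassini showed that the \Cpf\ property of T.-J. Li and W. Zhang can be lost under
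small deformations of the complex structure, by deciding it for every small deformation of the Iwasawa
manifold. We give a short proof of their theorem. All the deformations that lose the property are
treated at once, by applying the deformed complex structure to two exact forms. Neither the structure
equations of these deformations nor any list of cohomology groups is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Let $(M,J)$ be a compact almost-complex manifold. Every real $2$-form on $M$ is the sum of a
$J$-invariant and a $J$-anti-invariant form. In order to compare the cones of the symplectic classes
taming $J$ and compatible with $J$, T.-J. Li and W. Zhang \cite{li-zhang} singled out the structures
for which this splitting passes to cohomology,
$$ H^2_{dR}(M;\R)\;=\;H^{(1,1)}_J(M)_\R\,\oplus\,H^{(2,0),(0,2)}_J(M)_\R\;, $$
and called them \emph{\Cpf}. Here \emph{\Cp} refers to the sum being direct and \emph{\Cf} to its being
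the whole space. The same conditions on currents define \emph{pure} and \emph{full} structures.

K\"ahler manifolds have all these properties. So does every compact almost-complex $4$-manifold, by a
theorem of T. Dr\u{a}ghici, T.-J. Li and W. Zhang \cite[Theorem 2.3]{draghici-li-zhang}, whereas A. Fino
and A. Tomassini found a $6$-dimensional example that is not \Cp\ \cite[Example 3.3]{fino-tomassini}.
Unlike the K\"ahler condition \cite{kodaira-spencer}, the decomposition can be destroyed by an
arbitrarily small deformation. D. Angella and A. Tomassini discovered this on the Iwasawa manifold $X$,
whose small deformations I. Nakamura \cite{nakamura} had divided into three classes (i), (ii), (iii).
We reprove their two results \cite[Theorems 3.1 and 3.2]{angella-tomassini}.

\medskip
\noindent{\bfseries Theorem \ref{thm:iwasawa}.}
{\itshape The Iwasawa manifold and its small deformations of class (i) are \Cp, \Cf, pure and full at
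every stage. Its small deformations of classes (ii) and (iii) have none of these four properties, either
at the second or at the fourth stage.}

\medskip
\noindent{\bfseries Theorem \ref{thm:instability}.}
{\itshape None of the properties \Cpf, \Cp, \Cf, pure-and-full, pure, full is open under deformations
of compact complex manifolds.}
\medskip

The proof in \cite{angella-tomassini} lists the harmonic forms of $X$, inverts Nakamura's change of
coordinates, and computes the structure equations of class (ii). From these it reads off nonzero classes
with representatives of two different types. The analogous computation for class (iii) is omitted there;
see also \cite{angella-thesis}. A. Latorre and L. Ugarte \cite{latorre-ugarte-1, latorre-ugarte-2} later
classified the invariant complex structures on $6$-dimensional nilmanifolds that are both \Cp\ and \Cf.
D. Popovici, J. Stelzig and L. Ugarte \cite[\S4.2]{popovici-stelzig-ugarte} showed that the complex
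de Rham cohomology has no decomposition by types in classes (ii) and (iii), using the decomposition of
the double complex into zigzags together with its Dolbeault and Aeppli cohomologies. For these data see
\cite{nakamura, angella-iwasawa, flavi}.

Our argument keeps the structure equation $\de\varphi^3=-\varphi^1\wedge\varphi^2$ of $X$ fixed, and
regards the deformed structure $J$ only as a linear operator on invariant forms. In classes (ii) and
(iii), $J$ moves the plane spanned by $\varphi^1$ and $\varphi^2$. This allows us to complete
$J\varphi^1,J\varphi^2$ to a suitable basis of the closed invariant $1$-forms. That one basis yields exact
forms $\xi$ of degrees $2$ and $4$ such that $J\xi$ is closed and not exact, which rules out all four
properties. No coefficient is computed, and the two classes are not distinguished.

This construction is the contribution of the present note. The idea of splitting an exact form into closed
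components with nonzero classes is already in \cite{angella-tomassini}. The duality in Lemma
\ref{lem:duality} comes from \cite{li-zhang, angella-tomassini}. For class (i) we use the known description
of the invariant forms on a complex Lie group as a tensor product; see H. Kasuya and J. Stelzig
\cite[Lemma 7]{kasuya-stelzig}, and \cite{popovici-stelzig-ugarte}. We prove these facts where they are
needed. Besides standard de Rham theory, we quote only Nakamura's description of the deformations and,
for class (i), K. Nomizu's theorem.

Section \ref{sec:Cpf} contains the definitions and two short lemmas. Section \ref{sec:instability}
contains the proofs of the two theorems, and ends with a short proof of the further result of
\cite{angella-tomassini} that no small deformation of $X$ is tamed by a symplectic form.

\section{Pure and full almost-complex structures}\label{sec:Cpf}
Let $(M,J)$ be a compact almost-complex manifold of real dimension $2n$. For $p+q=k$, denote by
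$H^{(p,q),(q,p)}_J(M)_\R\subseteq H^k_{dR}(M;\R)$ the space of the classes of real closed forms in
$\wedge^{p,q}M+\wedge^{q,p}M$. Let $H_k(M;\R)$ be the homology of the currents of dimension $k$, and
define $H_{(p,q),(q,p)}^J(M)_\R\subseteq H_k(M;\R)$ in the same way, using real closed currents of
bidimension $(p,q)+(q,p)$. We call the unordered pair $\{p,q\}$ the \emph{type} of these spaces.

\begin{defi}[\cite{li-zhang, angella-tomassini}]
The structure $J$ is \emph{\Cp\ at the $k$-th stage} if the sum
$$ \sum_{p+q=k,\;p\geq q}H^{(p,q),(q,p)}_J(M)_\R $$
is direct, and \emph{\Cf\ at the $k$-th stage} if this sum equals $H^k_{dR}(M;\R)$. The same conditions on
the subspaces $H_{(p,q),(q,p)}^J(M)_\R$ of $H_k(M;\R)$ define \emph{pure} and \emph{full at the $k$-th
stage}. The terms \emph{\Cpf} and \emph{pure-and-full} mean that both conditions hold. If no stage is
named, then $k=2$.
\end{defi}

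\begin{lem}[{\cite[Proposition 2.5]{li-zhang}, \cite[Theorem 2.4]{angella-tomassini}}]\label{lem:duality}
Writing the stage in parentheses, we have
\begin{gather*}
\text{\Cf}\,(k)\;\Longrightarrow\;\text{pure}\,(k)\;\Longrightarrow\;\text{\Cp}\,(2n-k)\;,\\
\text{\Cf}\,(k)\;\Longrightarrow\;\text{full}\,(2n-k)\;\Longrightarrow\;\text{\Cp}\,(2n-k)\;.
\end{gather*}
\end{lem}

\begin{proof}
In each degree the pairing between homology and cohomology is non-degenerate \cite{derham}, and
subspaces of different types are orthogonal. If classes of distinct types on one side add up to zero, then
each of them is orthogonal to all the types on the other side, including its own. It therefore vanishes if
those types span. This gives the first implication of the first line and the second one of the second line.
The other two hold because $\alpha\mapsto\int_M\alpha\wedge\cdot$ induces isomorphisms
$H^j_{dR}(M;\R)\simeq H_{2n-j}(M;\R)$, which send type $\{p,q\}$ into type $\{n-p,n-q\}$.
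\end{proof}

We let $J$ act on complex forms by $(J\alpha)(v_1,\ldots,v_k):=\alpha(Jv_1,\ldots,Jv_k)$. This action
is real, preserves wedge products, and is multiplication by $\im^{p-q}$ on $\wedge^{p,q}M$.

\begin{lem}\label{lem:criterion}
Let $2n=6$ and $k\in\{2,4\}$. If there is an exact complex $k$-form $\xi$ such that $J\xi$ is closed and
not exact, then $J$ is not \Cp\ at the $k$-th stage.
\end{lem}

\begin{proof}
Passing to the real or to the imaginary part, we may take $\xi$ real. In degree $k$ there are just two
types, and they are the eigenspaces of $J$ for $+1$ and $-1$. The closed forms $J\xi+\xi$ and $J\xi-\xi$
lie in the first and in the second one, respectively, and both represent $[J\xi]\neq0$.
\end{proof}

\section{Instability on the Iwasawa manifold}\label{sec:instability}
The \emph{Iwasawa manifold} is $X:=\Z[\im]^3\backslash(\C^3,*)$, where
$z*w:=(z^1+w^1,\,z^2+w^2,\,z^3+z^1w^2+w^3)$. The forms
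$$ \varphi^1:=\de z^1\;,\qquad \varphi^2:=\de z^2\;,\qquad \varphi^3:=\de z^3-z^1\,\de z^2 $$
and their conjugates are a basis of the space $E$ of the complex left-invariant $1$-forms. Writing
$\varphi^{12}:=\varphi^1\wedge\varphi^2$, we have $\de\varphi^1=\de\varphi^2=0$ and
$\de\varphi^3=-\varphi^{12}$. Set
$$ P:=\Span_\C\{\varphi^1,\varphi^2\}\;,\qquad V:=P\oplus\bar P\;. $$
Then $\de V=0$ and $\de E\subseteq\wedge^2V$. Since $\wedge^5V=0$ and $\wedge^3P=0$, it follows that
\begin{equation}\label{eq:closed}
\wedge^2V\;,\qquad (\wedge^3V)\wedge E\;,\qquad P\wedge\varphi^3\;,\qquad \bar P\wedge\bar\varphi^3
\qquad\text{consist of closed forms.}
\end{equation}

We quote the following two results. By Nomizu's theorem \cite[Theorem 1]{nomizu}, the invariant forms
compute the de Rham cohomology of a compact nilmanifold; thus
$H^\bullet(\wedge^\bullet E,\de)\simeq H^\bullet_{dR}(X;\C)$. By \cite[pp.~95--96]{nakamura}, the small
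deformations of $X$ are the manifolds $X_\bt=(X,J_\bt)$, for
$\bt=(t_{11},t_{12},t_{21},t_{22},t_{31},t_{32})$ near $\mathbf{0}\in\C^6$, with local holomorphic
coordinates
$$ \zeta^1=z^1+r\;,\qquad \zeta^2=z^2+s\;,\qquad
\zeta^3=z^3+t_{31}\bar z^1+t_{32}\bar z^2+z^1s+A-D\,\bar z^3\;. $$
Here $r:=t_{11}\bar z^1+t_{12}\bar z^2$, $s:=t_{21}\bar z^1+t_{22}\bar z^2$,
$D:=t_{11}t_{22}-t_{12}t_{21}$, and
$$ A:=\tfrac12\left(t_{11}t_{21}(\bar z^1)^2+2\,t_{11}t_{22}\,\bar z^1\bar z^2+t_{12}t_{22}(\bar z^2)^2\right)\;. $$
The \emph{class (i)} is defined by $t_{11}=t_{12}=t_{21}=t_{22}=0$, and contains $X=X_{\mathbf{0}}$. Any
other deformation is of \emph{class (ii)} if $D=0$, and of \emph{class (iii)} if $D\neq0$.

Since $\de A-s\,\de r=D\,\bar z^1\de\bar z^2$, the $(1,0)$-forms $\de\zeta^1$, $\de\zeta^2$ and
$\de\zeta^3-z^1\de\zeta^2-s\,\de\zeta^1$ of $J_\bt$ are
\begin{equation}\label{eq:coframe}
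\left\{
\begin{array}{l}
\theta^1\;=\;\varphi^1+t_{11}\bar\varphi^1+t_{12}\bar\varphi^2\\[4pt]
\theta^2\;=\;\varphi^2+t_{21}\bar\varphi^1+t_{22}\bar\varphi^2\\[4pt]
\theta^3\;=\;\varphi^3+t_{31}\bar\varphi^1+t_{32}\bar\varphi^2-D\,\bar\varphi^3
\end{array}
\right.\;.
\end{equation}
For $\bt$ near $\mathbf{0}$, these forms and their conjugates are a basis of $E$, and
$\theta^1,\theta^2,\bar\theta^1,\bar\theta^2$ are a basis of $V$. Hence $J_\bt$ acts on $E$, depends
continuously on $\bt$, and preserves $V$. The conditions
\begin{equation}\label{eq:small}
J_\bt P\oplus\bar P\;=\;V\;,\qquad
\varphi^{12}\wedge\bar\varphi^{12}\wedge\varphi^3\wedge J_\bt\bar\varphi^3\;\neq\;0
\end{equation}
are open and hold at $\bt=\mathbf{0}$. From now on, \emph{small} means that $\bt$ lies in a neighbourhood
of $\mathbf{0}$ on which all of this is true.

\begin{thm}\label{thm:iwasawa}
The Iwasawa manifold and its small deformations of class (i) are \Cp, \Cf, pure and full at every stage.
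Its small deformations of classes (ii) and (iii) have none of these four properties, either at the second
or at the fourth stage.
\end{thm}

\begin{proof}
Write $J:=J_\bt$. By Lemma \ref{lem:duality}, it is enough to show that $J$ is \Cf\ at every stage in
class (i), and that otherwise it is \Cp\ neither at the second nor at the fourth stage.

\medskip
\noindent{\bfseries Step 1.} {\itshape In class (i), $J$ is \Cf\ at every stage.}

By \eqref{eq:coframe}, $\de\theta^1=\de\theta^2=0$ and $\de\theta^3=-\theta^1\wedge\theta^2$. So the
exterior algebra $B$ on $\theta^1,\theta^2,\theta^3$ is a subcomplex of $\wedge^\bullet E$, and
$\wedge^\bullet E=B\otimes\bar B$ as complexes. By the K\"unneth formula and Nomizu's theorem,
$H^\bullet_{dR}(X;\C)$ is spanned by the classes of the forms $\alpha\wedge\bar\beta$, with $\alpha\in B^p$
and $\beta\in B^q$ closed. Such a form has bidegree $(p,q)$, and taking real and imaginary parts proves
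the claim.

\medskip
\noindent{\bfseries Step 2.} {\itshape Outside class (i), there are $b\in P$ and $c\in\bar P$ such that
$\mu:=J\varphi^{12}\wedge b\wedge c\neq0$.}

The eigenspaces of $J$ on $V$ are $\Span_\C\{\theta^1,\theta^2\}$ and
$\Span_\C\{\bar\theta^1,\bar\theta^2\}$, and by \eqref{eq:coframe} the second one meets $P$ only in $0$.
Thus $JP=P$ would force $P=\Span_\C\{\theta^1,\theta^2\}$, which is the condition defining class (i).
So we can choose $b\in P$ outside $JP$. Since $JP+\bar P=V$, we can then choose $c\in\bar P$ outside the
hyperplane $JP+\C b$ of $V$. Now $J\varphi^1,J\varphi^2,b,c$ is a basis of $V$, that is, $\mu\neq0$.

\medskip
\noindent{\bfseries Step 3.} {\itshape Outside class (i), $J$ is \Cp\ neither at the second nor at the
fourth stage.}

We apply Lemma \ref{lem:criterion} to
$$ \xi_2:=\varphi^{12}\;,\qquad \xi_4:=\varphi^{12}\wedge Jc\wedge\bar\varphi^3\;. $$
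The form $\xi_2=-\de\varphi^3$ is exact. Only the $\bar P$-component $c'$ of $Jc$ contributes to $\xi_4$,
so $\xi_4$ is the product of $\xi_2$ with the closed form $c'\wedge\bar\varphi^3$, and is exact too. The
forms
$$ J\xi_2=J\varphi^{12}\in\wedge^2V\;,\qquad
J\xi_4=-J\varphi^{12}\wedge c\wedge J\bar\varphi^3\in(\wedge^3V)\wedge E $$
are closed by \eqref{eq:closed}, as are $b\wedge\varphi^3$ and $c\wedge\bar\varphi^3$. Finally,
\begin{align*}
J\xi_2\wedge(b\wedge\varphi^3)\wedge(c\wedge\bar\varphi^3)&\;=\;-\,\mu\wedge\varphi^3\wedge\bar\varphi^3\;,\\
J\xi_4\wedge(b\wedge\varphi^3)&\;=\;\mu\wedge\varphi^3\wedge J\bar\varphi^3\;.
\end{align*}
As $\mu$ is a nonzero multiple of $\varphi^{12}\wedge\bar\varphi^{12}$, both right-hand sides are nonzero,
the second one by \eqref{eq:small}. They are invariant forms of top degree, so their integrals over $X$
are nonzero. By Stokes' theorem, neither $J\xi_2$ nor $J\xi_4$ is exact.
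\end{proof}

\begin{thm}\label{thm:instability}
None of the properties \Cpf, \Cp, \Cf, pure-and-full, pure, full is open under deformations of compact
complex manifolds.
\end{thm}

\begin{proof}
Take $\bt=(\tau,0,0,0,0,0)$. By Theorem \ref{thm:iwasawa}, $X_\bt$ has all six properties for $\tau=0$,
and none of them for small $\tau\neq0$.
\end{proof}

\begin{rem}
Steps 2 and 3 use neither Nomizu's theorem nor the integrability of $J$. They apply to every invariant
almost-complex structure $J$ on $X$ that satisfies \eqref{eq:small}, preserves $V$, and does not preserve $P$.
\end{rem}

\begin{rem}
It is also proved in \cite[\S3]{angella-tomassini} that no small deformation $J_\bt$ is tamed by a symplectic
form. In our notation this follows from D. Sullivan's obstruction \cite{sullivan}, namely a positive current
that is a boundary. The form $\nu:=\theta^1\wedge\bar\theta^1\wedge\theta^2\wedge\bar\theta^2\in\wedge^4V$ is a
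multiple of $\varphi^{12}\wedge\bar\varphi^{12}$, hence exact. If a $2$-form $\omega$ tames $J_\bt$, then the
coefficient $f$ of $\im\,\theta^3\wedge\bar\theta^3$ in $\omega$ is a positive function. Therefore
$\omega\wedge\nu=f\,\im\,\theta^3\wedge\bar\theta^3\wedge\nu$ has nonzero integral, and $\omega$ cannot be closed.
\end{rem}

\end{document}
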